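\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmK}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Kesten's tail theorem for reducible non-negative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary solution $X$ of the stochastic recurrence equation $X=AX+B$, where $A$ is a non-negative random matrix of any size which need not be irreducible. Kesten's conditions are imposed only on the critical diagonal blocks. For every tail index $\alpha\geq1$ we prove that $\PP(X_i>t)\sim C_it^{-\alpha}(\log t)^{\xi_i}$ with $0<C_i<\infty$. The exponent $\xi_i$ is the largest weight of a chain of critical blocks accessible from $i$, a link weighing $\alpha$ if its two blocks have the same random spectral radii and $1$ otherwise. This covers triangular matrices with equal marginal indices, for which the asymptotics were known in dimension two. For $\alpha<1$ the formula holds when there is no link of the first kind, and we show that it can fail when there is one.
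\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the tail of the solution of the distributional equation $X=AX+B$. The equation is a standard source of power laws. It describes GARCH processes, perpetuities and several models in random environments; see \cite{BDM} for an account. In several dimensions its theory rests on irreducibility assumptions, and our aim is to remove them for non-negative matrices. We begin with the definitions and the known results.

\subsection{Stochastic recurrence equations and Kesten's theorem}

Let $(A_n,B_n)$, $n\in\Z$, be independent copies of $(A,B)$, where $A$ is a non-negative $d\times d$ matrix and $B\in\R_+^d$. The entries of $(A,B)$ may depend on each other in any way. We write $|x|$ and $\|M\|$ for the sum of the absolute values of the entries, and $\varrho(M)$ for the spectral radius. Set
\[
\Pi_n:=A_1\cdots A_n,\qquad \Psi(s):=\lim_{n\to\infty}\big(\E\|\Pi_n\|^s\big)^{1/n},\qquad X:=\sum_{n\geq1}\Pi_{n-1}B_n .
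\]
Throughout, we assume that there are numbers $0<\alpha<\beta$ with
\begin{equation}\label{A1}
\E\|A\|^\beta+\E|B|^\beta<\infty,\qquad\Psi(\alpha)=1,\qquad\Psi(s)<1\ \text{ for }0<s<\alpha .
\end{equation}
The series then converges, and its law is the unique solution of the equation. Coordinates which vanish identically can be deleted beforehand, so we also assume
\begin{equation}\label{A2}
\PP(X_i>0)>0\quad\text{for }1\leq i\leq d .
\end{equation}

We say that $A$ satisfies \emph{condition} (K) if
\begin{itemize}
\item almost surely, $A$ has no zero row and no zero column;
\item there is no $h>0$ such that, for every $n$, we have $\log\varrho(\Pi_n)\in h\Z$ almost surely on the event that all entries of $\Pi_n$ are positive.
\end{itemize}
In particular, the latter event has positive probability for some $n$. For $d=1$, (K) says that $A>0$ and that $\log A$ is non-arithmetic. We quote the basic result of the subject under these hypotheses, which are slightly stronger than the original ones.

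\begin{thmK}[Kesten \cite{K}]
If $A$ satisfies {\rm(K)}, then $t^\alpha\PP(\langle y,X\rangle>t)$ has a positive and finite limit as $t\to\infty$, for every $y\in\R_+^d\setminus\{0\}$.
\end{thmK}

Goldie \cite{G} gave another proof for $d=1$. Further irreducible settings are treated in \cite{BDGM,GL}.

\subsection{Reducible matrices}

Condition (K) fails as soon as some coordinate has no influence on another one. The case studied most is that of triangular matrices, where each diagonal entry has its own index $\alpha_j$, given by $\E A_{jj}^{\alpha_j}=1$.

Distinct indices lead to pure power tails. This was proved by Damek, Matsui and \'Swi\c atkowski \cite{DMS} for $d=2$, and by Matsui and \'Swi\c atkowski \cite{MS} for all $d$. Equal indices have been treated for $d=2$. For non-negative entries, the tail of $X_1$ then has order $t^{-\alpha}(\log t)^\alpha$ if $A_{11}=A_{22}$ almost surely (Damek and Zienkiewicz \cite{DZ}), and order $t^{-\alpha}\log t$ otherwise (Damek and Matsui \cite{DM}). These two papers allow all $\alpha>0$ and also treat signed entries. To the best of our knowledge, two cases have remained open:
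\begin{enumerate}
\item triangular matrices of size $d\geq3$ in which the smallest index is repeated;
\item general reducible matrices, with diagonal blocks of arbitrary sizes.
\end{enumerate}

We approach both with an idea from the quantization of fractal measures. Building on Mauldin and Williams \cite{MW}, Kesseb\"ohmer and Zhu \cite{KZ} showed that a Markov-type measure has a finite upper quantization coefficient precisely when no critical component of its graph leads to another. They factor words along the strongly connected components, put a Perron--Frobenius measure on each critical component, and sum over the position of the word that joins two components. The scales are compared by stopping words when their weight crosses a threshold. The resulting logarithmic factor was later determined in \cite{ZZS}. Each of these steps has a counterpart below.

\subsection{Statement of the main result}

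Let $G$ be the directed graph on $\{1,\dots,d\}$ with an edge from $i$ to $j$ when $\PP(A_{ij}>0)>0$. A \emph{component} is a class of mutually accessible vertices, each vertex being accessible from itself. For distinct components we write $H\prec H'$ if $H'$ is accessible from $H$. The blocks of a matrix are denoted by $M^{HH'}$, and $M^H:=M^{HH}$; subvectors are denoted likewise. Define $\Psi_H$ from $A^H$ as $\Psi$ was defined from $A$. The set of \emph{critical} components is
\[
\M:=\{H:\Psi_H(\alpha)=1\}.
\]
Two critical components are \emph{equivalent}, written $H\sim H'$, if
\[
\varrho(\Pi_n^H)=\varrho(\Pi_n^{H'})\quad\text{almost surely, for every }n .
\]
For single vertices $i$ and $j$ this just means $A_{ii}=A_{jj}$ almost surely.

A \emph{chain} is a sequence $H_1\prec\dots\prec H_m$ in $\M$. Its \emph{weight} is
\[
\#\{l<m:H_l\not\sim H_{l+1}\}+\alpha\,\#\{l<m:H_l\sim H_{l+1}\}.
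\]
Let $\xi_i$ be the largest weight of a non-empty chain whose first member is accessible from $i$, and $\xi_i:=-\infty$ if there is none. For $y\in\R_+^d\setminus\{0\}$ put $\xi(y):=\max\{\xi_i:y_i>0\}$.

\begin{thm}\label{main}
Assume \eqref{A1} and \eqref{A2}, and let $A^H$ satisfy {\rm(K)} for every $H\in\M$. If $\alpha<1$, assume also that there are no $H,H'\in\M$ with $H\prec H'$ and $H\sim H'$. Let $y\in\R_+^d\setminus\{0\}$ with $\xi:=\xi(y)>-\infty$. Then the limit
\[
\Phi(y):=\lim_{s\uparrow\alpha}\,(\alpha-s)^{\xi+1}\,\E\langle y,X\rangle^s
\]
exists in $(0,\infty)$, and
\[
\PP(\langle y,X\rangle>t)\sim\frac{\Phi(y)}{\alpha\,\Gamma(\xi+1)}\;t^{-\alpha}(\log t)^{\xi}\qquad(t\to\infty).
\]
\end{thm}

Under these hypotheses, $|X|$ has a pure power tail exactly when the critical components are pairwise incomparable. If $\xi_i=-\infty$, then $X_i$ has a moment of order greater than $\alpha$. One then passes to the subsystem accessible from $i$, and applies the theorem with the index of that subsystem whenever the hypotheses hold for it.

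The additional hypothesis for $\alpha<1$ cannot be dropped. Example \ref{ex2} shows that, without it, even non-critical components can raise the power of the logarithm. We do not determine the tail in that remaining case.

The main difference from \cite{KZ} is that distinct words there describe disjoint sets, so their contributions simply add. Here all paths of $G$ read the same random matrices, and they are added \emph{before} a power is taken. We shall see that paths which switch between inequivalent components at distant times are large on nearly disjoint events, whereas paths which switch between equivalent components are large together. The $n$ possible positions of a switch therefore contribute $n$ in the first case and $n^\alpha$ in the second. The proof uses neither Kesten's theorem nor a renewal theorem.

\section{Notation and preliminary facts}

The hypotheses of Theorem \ref{main} are in force from now on. The letters $C,c$ denote positive constants which may change from line to line, and $\asymp$ means comparability up to such constants. We work on the two-sided sequence space, with shift $\sigma$. Let $\F_{a,b}$ be generated by the pairs $(A_n,B_n)$ with $a<n\leq b$, and set
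\[
\Pi_{a,b}:=A_{a+1}\cdots A_b,\qquad B_{a,b}:=\sum_{a<n\leq b}\Pi_{a,n-1}B_n,\qquad X^{(n)}:=X\circ\sigma^n .
\]
Thus $X=B_{0,n}+\Pi_nX^{(n)}$, and $X^{(n)}$ is independent of $\F_{0,n}$.

A walk in $G$ never returns to a component it has left. Hence $\Pi_n^H=A_1^H\cdots A_n^H$, and each block of $\Pi_n$ is a sum of $O(n^d)$ products of blocks, each with fewer than $d$ off-diagonal factors. It follows that $\Psi=\max_H\Psi_H$, so $\M\neq\emptyset$. By log-convexity, we may decrease $\beta$ so that $\Psi_H(\beta)<1$ for all $H\notin\M$. Then
\begin{equation}\label{light}
\E X_j^\beta<\infty\quad\text{whenever }\xi_j=-\infty .
\end{equation}

Let $\cS$ be the semigroup generated by those matrices in the support of $A$ whose critical blocks have no zero row or column. Then $\Pi_n\in\cS$ almost surely. Conversely, a closed condition which holds almost surely for every $\Pi_n$ holds on $\cS$. Let $\cS_+$ consist of the elements of $\cS$ all of whose critical blocks are strictly positive. Positivity of a critical block survives multiplication by elements of $\cS$, so $\cS_+\neq\emptyset$. Moreover,
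\begin{equation}\label{dense}
\{\log\varrho(M^H):M\in\cS_+\}\ \text{ generates a dense subgroup of $\R$, for each }H\in\M .
\end{equation}
Indeed, let $P\in\cS_+$ and let $M\in\cS$ have $M^H$ strictly positive. By Perron's theorem, $\varrho((M^{k+1}P)^H)/\varrho((M^kP)^H)\to\varrho(M^H)$. So the closure of the subgroup contains $\log\varrho(M^H)$, and (K) applies.

The first lemma supplies the analogue of the Perron--Frobenius measures of \cite{KZ}. The change of measure goes back to Kesten \cite{K}; compare \cite{BDGM,FK,GL}. We include a proof of the form we need.

\begin{lem}\label{gibbs}
Let $H\in\M$. There are a continuous function $\phi_H$ on the non-negative $H\times H$ matrices, homogeneous of degree one and with $\phi_H(M)\asymp\|M\|$, and a $\sigma$-invariant probability measure $\Q_H$, such that the following hold with $\phi_{a,b}:=\phi_H(\Pi^H_{a,b})$.
\begin{enumerate}
\item On $\F_{a,b}$ we have $d\Q_H=\phi_{a,b}^\alpha\,d\PP$. In particular, $\E\|\Pi_n^H\|^\alpha\asymp1$.
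\item $\Q_H$ is mixing, and $n^{-1}\log\phi_{0,n}\to\chi_H\in(0,\infty)$, $\Q_H$-almost surely.
\item There are strictly positive random vectors $v^H,w^H$ of norm $\asymp1$ such that $v^H_a:=v^H\circ\sigma^a$ and $w^H_b:=w^H\circ\sigma^b$ satisfy $\phi_H(v^H_a(w^H_b)^T)=1$ and
\[
\Pi^H_{a,b}/\phi_{a,b}-v^H_a(w^H_b)^T\to0\quad\text{in $\Q_H$-probability, as }b-a\to\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We omit $H$ from the notation. Since $A$ has no zero column, the operator $f\mapsto\E[|Ax|^\alpha f(Ax/|Ax|)]$ preserves strictly positive continuous functions on the unit simplex. The Schauder--Tychonoff theorem gives an eigenmeasure $\nu$ with eigenvalue $\lambda>0$. In the same way we obtain $\nu^*,\lambda^*$ for $A^T$. Some $\Pi_n$ is strictly positive with positive probability, so $\int x_j^\alpha\,d\nu$ and $\int x_j^\alpha\,d\nu^*$ are positive for all $j$. Hence
\[
\phi(M):=\Big(\iint\langle x',Mx\rangle^\alpha\,d\nu^*(x')\,d\nu(x)\Big)^{1/\alpha}\asymp\|M\| .
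\]
Scale $\nu$ so that $\phi(\mathrm{Id})=1$. We have $\E\phi(MA)^\alpha=\lambda\phi(M)^\alpha$ and $\E\phi(AM)^\alpha=\lambda^*\phi(M)^\alpha$, which forces $\lambda=\lambda^*=\Psi_H(\alpha)=1$. The densities in (1) are therefore consistent and define $\Q$.

Choose $p$ and $c$ such that, with positive probability, all entries of $\Pi_p$ lie in $[c,1/c]$. Any such matrix $P$ satisfies $\|MPM'\|\geq c\|M\|\|M'\|$. Hence
\[
\Q(E\cap E')\geq c'\,\Q(E)\Q(E')\qquad(E\in\F_{-n,n},\ E'\in\F_{n+p,\infty}).
\]
If $E'\in\bigcap_n\F_{n,\infty}$, this extends to all events $E$. Taking for $E$ the complement of $E'$ shows that this tail $\sigma$-field is trivial, so $\Q$ is mixing. Kingman's theorem and \eqref{A1} give a limit $\chi<\infty$. It is positive because $\int\phi_{0,n}^{-\alpha/2}d\Q=\E\phi_{0,n}^{\alpha/2}$ decays exponentially.

By ergodicity, matrices $P$ as above occur infinitely often in both time directions. By Birkhoff's theorem \cite[Chapter 3]{S}, they contract Hilbert's projective metric by a fixed factor and have images of bounded diameter, while the other factors do not expand this metric. So the directions of all columns of $\Pi_{0,n}$ converge almost surely to that of one strictly positive vector $v$. Likewise the rows of $\Pi_{-n,0}$ give a vector $w$. Normalize them by $\int\langle x',v\rangle^\alpha d\nu^*=\int\langle w,x\rangle^\alpha d\nu=1$. Then (3) follows from stationarity and the continuity of $\phi$.
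\end{proof}

\begin{lem}\label{dich}
Let $H,H'\in\M$. If $H\sim H'$, then $\Q_H=\Q_{H'}$, and so both components have the same $\phi_{a,b}$. Otherwise $\E(\|\Pi_n^H\|\|\Pi_n^{H'}\|)^{\alpha/2}\leq Ce^{-cn}$.
\end{lem}

\begin{proof}
For a fixed $P\in\cS_+$ we have $\varrho((MP)^H)\asymp\|M^H\|$ on $\cS$, and the same holds for $H'$. So $H\sim H'$ implies $\|M^H\|\asymp\|M^{H'}\|$ on $\cS$. The two ergodic measures are then equivalent, hence equal. Conversely, if they are equal, the norms are comparable on $\cS$, and Gelfand's formula gives $H\sim H'$.

Thus, if $H\not\sim H'$, the measures are mutually singular on $\F_{0,\infty}$, and their Hellinger integrals on $\F_{0,n}$ tend to zero. The expectation in the lemma is comparable to this integral and is submultiplicative in $n$. It therefore decays exponentially.
\end{proof}

We add a terminal component $\partial$, with $H\prec\partial$ for all $H$, and put $A_n^{H\partial}:=B_n^H$ and $A_n^{\partial}:=1$. A pair $(H,H')$ is \emph{matched} if it equals $(\partial,\partial)$ or consists of equivalent critical components. Throughout the paper,
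\[
s=\alpha-\eps,\qquad\text{where $\eps\geq0$ is sufficiently small.}
\]

\begin{lem}\label{mixed}
Fix $\theta\in(0,\alpha)$. Then $\E\|\Pi_n^H\|^{s-\theta}\|\Pi_n^{H'}\|^\theta$ is at most $Ce^{-cn}$ if $(H,H')$ is not matched, and at most $Ce^{-c\eps n}$ if $H\sim H'$.
\end{lem}

\begin{proof}
The function $(p,q)\mapsto\E\|\Pi_n^H\|^p\|\Pi_n^{H'}\|^q$ is log-convex. It is bounded, uniformly in $n$, at the points $(0,0),(\alpha,0),(0,\alpha)$, and hence on the triangle they span. For an unmatched pair it is exponentially small at $(\alpha/2,\alpha/2)$. This follows from $\Psi(\alpha/2)<1$ if one member is $\partial$, from the Cauchy--Schwarz inequality if one is a non-critical component of $G$, and from Lemma \ref{dich} otherwise. Now $(s-\theta,\theta)$ is a convex combination of this point, with a fixed positive weight, and a point of the triangle. This gives the first bound. Interpolation between $\alpha/2$ and $\alpha$ gives $\E\|\Pi_n^H\|^s\leq Ce^{-c\eps n}$ for $H\in\M$, and H\"older's inequality gives the second bound.
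\end{proof}

\section{Proof of Theorem \ref{main}}

We first expand $X$ into paths, then find the asymptotics of its moments, and finally pass from moments to tails.

\subsection{Paths and an auxiliary measure}

Fix $y$ as in the theorem and put $\zeta:=\xi(y)+1$. In this subsection and the next, $\eps>0$, and all chains are accessible from the support of $y$. The empty chain is allowed.

Given a chain $I$, list the equivalence classes of its members and delete immediate repetitions. We call the resulting word the \emph{signature} of $I$. Let $k(I)$ be its length and $r(I)$ the number of deletions, so that $|I|=k(I)+r(I)$. Let $r^*(I)$ be the largest value of $r$ among chains with the same signature. By the definition of $\xi(y)$,
\begin{equation}\label{zeta}
\zeta=\max_I\big(k(I)+\alpha\,r^*(I)\big).
\end{equation}
If $\alpha<1$, then $r^*\equiv0$ by hypothesis.

A \emph{path} is a sequence $\gamma=(\gamma_n)_{n\geq0}$ of components, eventually equal to $\partial$, such that $\gamma_0$ meets the support of $y$ and, at each step $n\geq1$, either $\gamma_{n-1}=\gamma_n$ or $\gamma_{n-1}\prec\gamma_n$. Steps of the second kind are \emph{jumps}. There are at most $d$ of them, and $|\gamma|$ denotes the time of the last one. For a path $\gamma$ and a set $\G$ of paths, put
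\[
Z_\gamma:=(y^{\gamma_0})^TA_1^{\gamma_0\gamma_1}A_2^{\gamma_1\gamma_2}\cdots,\qquad Z_\G:=\sum_{\gamma\in\G}Z_\gamma .
\]
The sum over all paths is $\langle y,X\rangle$.

The \emph{sojourn} of $\gamma$ in a visited component $H\neq\partial$ is the set of steps $n$ with $\gamma_{n-1}=\gamma_n=H$. We write $I\subset\gamma$ if $\gamma$ visits all members of the chain $I$. In this case $\ell_I$ is the total length of the sojourns in members of $I$, and $\ell'_I$ is the total length of the other sojourns.

Let $D(\gamma,\gamma')$ be the number of steps $n$ at which one of the two paths jumps or $(\gamma_n,\gamma'_n)$ is not matched. Cut both products at the jumps of either path. Independence and Lemma \ref{mixed} give, for each fixed $\theta\in(0,\alpha)$,
\begin{equation}\label{pair}
\E Z_\gamma^{s-\theta}Z_{\gamma'}^\theta\leq C\exp\big(-c\eps|\gamma|-cD(\gamma,\gamma')\big).
\end{equation}

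\begin{lem}\label{count}
For each $b>0$ there is a constant $C$ such that, for every path $\gamma$,
\[
\sum_{\gamma'}e^{-2bD(\gamma,\gamma')}\leq C\sum_{I\subset\gamma}|\gamma|^{r^*(I)}e^{-b\ell_I'} .
\]
\end{lem}

\begin{proof}
The \emph{pattern} of $\gamma'$ is the sequence of pairs $(\gamma_n,\gamma'_n)$ with repetitions removed. There are boundedly many patterns, and we fix one. Then $\gamma'$ is determined by the numbers of steps for which the successive pairs are held.

Let $I$ and $I'$ consist of the critical components which occur as first and as second entries of matched pairs of the pattern. These two chains have the same signature. Every step of a sojourn of $\gamma$ outside $I$ is counted by $D$. Hence
\[
2D(\gamma,\gamma')\geq\ell'_I+(\text{sum of the holding times of the unmatched pairs}).
\]
It now suffices to show that at most $|\gamma|^{r(I')}$ paths $\gamma'$ have the given pattern and given unmatched holding times.

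We determine the holding times of the matched pairs $(H,H')\neq(\partial,\partial)$ from left to right. Let $(\tilde H,\tilde H')$ be the next matched pair. If $\tilde H\neq H$, then $\gamma$ leaves $H$ between the two pairs. The time of this jump, its place in the pattern and the intervening holding times are all known, so the holding time of $(H,H')$ is determined. If $\tilde H=H$, there are at most $|\gamma|$ possibilities. In that case $H'$ and $\tilde H'$ are consecutive members of $I'$, both equivalent to $H$. So this case occurs at most $r(I')\leq r^*(I)$ times.
\end{proof}

For a sufficiently small constant $c_0>0$, define a measure on the set of paths by
\[
m_\eps(\gamma):=\sum_{I\subset\gamma}\eps^{|I|}\exp\big(-c_0\eps\ell_I-c_0\ell'_I\big).
\]
It is a finite sum of measures of bounded mass, one for each choice of the visited components and of $I$. After normalization, each of them makes the sojourn lengths independent and geometric. The lengths in $I$ have mean $\asymp1/\eps$, and the others have a fixed law.

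\begin{lem}\label{decouple}
\begin{enumerate}
\item For every set $\G$ of paths, $\eps^\zeta\,\E Z_\G^s\leq Cm_\eps(\G)$.
\item Let $\G$ be a disjoint union of $O(\eps^{-d})$ sets $\G_a$. Suppose that $D(\gamma,\gamma')\geq D_0$ whenever $\gamma$ and $\gamma'$ lie in different sets. Then, as $\eps\to0$,
\[
\eps^\zeta\Big|\E Z_\G^s-\sum_a\E Z_{\G_a}^s\Big|\leq Ce^{-cD_0}+o(1),
\]
where $C$ and $c$ depend neither on the sets nor on $D_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z_a:=Z_{\G_a}$ and $Z_a':=Z_\G-Z_a$.

\emph{The case $\alpha>1$.} Fix $\theta$ with $\max\{1,\alpha-1\}<\theta<\alpha$. Let $\G'$ be any set of paths with $D(\gamma,\gamma')\geq D_0\geq0$ for all $\gamma'\in\G'$. We use H\"older's inequality, then Minkowski's inequality in $L^\theta(Z_\gamma^{s-\theta}d\PP)$, and then \eqref{pair} and Lemma \ref{count}:
\begin{align*}
\E Z_\gamma Z_{\G'}^{s-1}&\leq(\E Z_\gamma^s)^{1-(s-1)/\theta}\Big(\sum_{\gamma'\in\G'}\big(\E Z_\gamma^{s-\theta}Z_{\gamma'}^\theta\big)^{1/\theta}\Big)^{s-1}\\
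&\leq Ce^{-cD_0}e^{-c\eps|\gamma|}\sum_{I\subset\gamma}|\gamma|^{(\alpha-1)r^*(I)}e^{-c\ell_I'} .
\end{align*}
Now $|\gamma|^pe^{-c\eps|\gamma|/2}\leq C\eps^{-p}$, and $|I|+(\alpha-1)r^*(I)\leq\zeta$ by \eqref{zeta}. Therefore
\begin{equation}\label{spine}
\eps^\zeta\,\E Z_\gamma Z_{\G'}^{s-1}\leq Ce^{-cD_0}m_\eps(\gamma).
\end{equation}
Taking $\G'=\G$ and $D_0=0$, and summing over $\gamma\in\G$, we get (1).

For $0<\eta\leq1$ we distinguish whether or not $Z_a'\leq\eta Z_a$, and obtain
\[
0\leq Z_\G^s-\sum_aZ_a^s=\sum_aZ_a(Z_\G^{s-1}-Z_a^{s-1})\leq C\eta\sum_aZ_a^s+C\eta^{1-\alpha}\sum_aZ_a(Z_a')^{s-1}.
\]
By (1) and \eqref{spine}, the left side of (2) is at most $C\eta+C\eta^{1-\alpha}e^{-cD_0}$. Choose $\eta=e^{-cD_0/\alpha}$.

\emph{The case $\alpha\leq1$.} Here \eqref{zeta} gives $|I|\leq\zeta$ for every chain. We have $Z_\G^s\leq\sum_{\gamma\in\G}Z_\gamma^s$. So (1) follows from \eqref{pair} with $\gamma'=\gamma$, on taking for $I$ the chain of all critical components of $\gamma$.

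If $\alpha=1$ and there are $q$ sets, then $Z_\G^s\leq\sum_aZ_a^s\leq q^\eps Z_\G^s$. Since $q^\eps\to1$, this gives (2). If $\alpha<1$, then on $\{Z_\G>0\}$
\[
0\leq\sum_aZ_a^s-Z_\G^s=\sum_aZ_a^s\big(1-(Z_a/Z_\G)^{1-s}\big)\leq\sum_aZ_a^s\frac{Z_a'}{Z_\G}\leq\sum_a(Z_aZ_a')^{s/2}.
\]
The last sum is at most $\sum(Z_\gamma Z_{\gamma'})^{s/2}$, taken over the pairs with $D(\gamma,\gamma')\geq D_0$. We conclude by \eqref{pair} and Lemma \ref{count}, because $r^*\equiv0$.
\end{proof}

\subsection{Moments near the critical index}

We first study a long time interval spent in one equivalence class $\K\subset\M$. By Lemma \ref{dich}, its members share the measure $\Q$, the variables $\phi_{a,b}$ and the number $\chi=\chi_\K$.

Fix an integer $R\geq d$ and let $n=b-a>R^2$. Call a finite path $(\gamma_a,\dots,\gamma_b)$ \emph{$\K$-regular} if
\begin{itemize}
\item each of its sojourns either has length at most $R$, or is \emph{long}, meaning that it has length at least $\sqrt n$ and lies in a member of $\K$;
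\item its first and last sojourns are long.
\end{itemize}
Let $T^{\K,r}_{a,b}$ be the $d\times d$ matrix obtained by summing $A_{a+1}^{\gamma_a\gamma_{a+1}}\cdots A_b^{\gamma_{b-1}\gamma_b}$, placed in the block $(\gamma_a,\gamma_b)$, over the $\K$-regular paths with exactly $r+1$ long sojourns. Put
\[
T_{a,b}^\K:=\sum_rT_{a,b}^{\K,r},\qquad W_n:=\big(n^{-r}T^{\K,r}_{0,n}\big)_{0\leq r<d}.
\]

\begin{lem}\label{phase}
There is a bounded non-zero random vector $W$ such that, if $n\to\infty$ and $\eps n\to x\in(0,\infty)$, then for every continuous $f$
\[
\E|W_n|^sf(W_n/|W_n|)\to e^{-\chi x}\,\E|W|^\alpha f(W/|W|).
\]
If $H_0\prec\dots\prec H_r$ belong to $\K$, then the block $(H_0,H_r)$ of the $r$-th entry of $W$ is strictly positive.
\end{lem}

\begin{proof}
A regular path is described by the components $H_0,\dots,H_r$ of its long sojourns, by the $r$ connecting pieces between them, and by the starting times $\bt=(t_1,\dots,t_r)$ of these pieces. There are finitely many choices for the first two data, and we fix one. Let $p_j$ be the length of the $j$-th connecting piece, and $J_j$ its matrix product when it starts at time $0$. Denote the product along the whole path by $Z_\bt$. We claim that, for some constant $b_0\geq0$,
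\begin{equation}\label{lln}
\frac1{n^r\phi_{0,n}}\sum_\bt Z_\bt-b_0\,v_0^{H_0}(w_n^{H_r})^T\to0\quad\text{in }L^\alpha(\Q).
\end{equation}
For $r=0$ this is Lemma \ref{gibbs}(3), with $b_0=1$. So let $r\geq1$, in which case $\alpha\geq1$.

Fix $H\in\K$. Factor both $Z_\bt$ and $\Pi^H_{0,n}$ at the ends of the long sojourns, and apply Lemma \ref{gibbs}(3) to each long factor. The scalars $\phi_{a,b}$ of the long factors are the same in both products, so they cancel in the quotient. Thus, uniformly in $\bt$,
\begin{equation}\label{inprob}
\frac{Z_\bt}{\phi_{0,n}}-\Big(\prod_{j=1}^rg_j\circ\sigma^{t_j}\Big)v_0^{H_0}(w_n^{H_r})^T\to0\quad\text{in $\Q$-probability},
\end{equation}
where
\[
g_j:=\frac{\langle w_0^{H_{j-1}},J_jv_{p_j}^{H_j}\rangle}{\langle w_0^H,\Pi^H_{p_j}v^H_{p_j}\rangle}.
\]

Next we check uniform integrability. Put $Y_\bt:=\|Z_\bt\|/\phi_{0,n}$. For the $j$-th long sojourn $(a,b]$, put $\phi_j:=\phi_{a,b}$ and let $\mu_j$ be the least entry of $\Pi^H_{a,b}/\phi_j$. Then
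\[
Y_\bt\leq C\prod_{j=0}^r\mu_j^{-1}\prod_{j=1}^r\frac{\|J_j\|}{\|\Pi^H_{p_j}\|}\circ\sigma^{t_j},
\]
and, on $\F_{0,n}$,
\[
Y_\bt^\alpha\,d\Q\leq C\prod_{j=0}^r\phi_j^\alpha\prod_{j=1}^r\|J_j\circ\sigma^{t_j}\|^\alpha\,d\PP .
\]
The measure on the right is a product. Its factors are $\Q$ on the long sojourns and fixed finite measures on the connecting pieces. Since $v^H$ and $w^H$ are strictly positive, the bound for $Y_\bt$ is asymptotically tight under this measure. Hence
\begin{equation}\label{ui}
\lim_{K\to\infty}\limsup_{n\to\infty}\sup_\bt\int_{\{Y_\bt>K\}}Y_\bt^\alpha\,d\Q=0 .
\end{equation}

Let $g_j^K:=g_j1_{\{g_j\leq K\}}$, and replace $g_j$ by $g_j^K$ in \eqref{inprob}. On the event that all $g_j\circ\sigma^{t_j}\leq K$, the difference tends to zero in $L^\alpha(\Q)$ by \eqref{ui}. On the complement its norm is $Y_\bt$, and the complement has uniformly small probability when $K$ is large. So the upper limit of the $L^\alpha(\Q)$-norm of the difference, taken uniformly in $\bt$, tends to zero as $K\to\infty$.

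By the ergodic theorem, the measures $n^{-1}\sum_{t\leq n}(g_j^K\circ\sigma^t)\delta_{t/n}$ converge almost surely to $\int g_j^Kd\Q$ times Lebesgue measure on $[0,1]$. Therefore
\[
n^{-r}\sum_\bt\prod_jg_j^K\circ\sigma^{t_j}\to b_K:=\frac1{r!}\prod_j\int g_j^K\,d\Q
\]
almost surely and boundedly. The numbers $b_K$ increase with $K$. They are bounded, because the $Y_\bt$ are bounded in $L^\alpha(\Q)$. Minkowski's inequality now gives \eqref{lln} with $b_0=\lim b_K$. We have $b_0>0$ if each $J_j$ is non-zero with positive probability. As $R\geq d$, such connecting pieces exist for any $H_0\prec\dots\prec H_r$.

By mixing, $(v_0^H)_{H\in\K}$ and $(w_n^H)_{H\in\K}$ are asymptotically independent. Summing \eqref{lln} over all choices, we see that $W_n/\phi_{0,n}$ converges in law under $\Q$ to a vector $W$ as in the statement, with uniformly integrable $\alpha$-th powers. In particular, $n^{-1}\log|W_n|\to\chi$ in $\Q$-probability.

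The event $\{|W_n|<1\}$ contributes at most $C\,\E\|\Pi_n\|^{\alpha/2}=o(1)$ to the expectation in the lemma. The rest equals
\[
\int_{\{|W_n|\geq1\}}|W_n/\phi_{0,n}|^\alpha f(W_n/|W_n|)\,|W_n|^{-\eps}\,d\Q .
\]
The last factor is at most one there, and it tends to $e^{-\chi x}$ in probability.
\end{proof}

\begin{prop}\label{moments}
The limit $\Phi(y)=\lim_{\eps\downarrow0}\eps^\zeta\,\E\langle y,X\rangle^s$ exists in $(0,\infty)$.
\end{prop}

\begin{proof}
The upper limit is finite by Lemma \ref{decouple}(1). Fix $R\geq d$, a small $\delta>0$, and integers $L,L'>2d(R+1)$. Let $\bk=(\K_1,\dots,\K_k)$ be the signature of a chain. Let $\ba=(a_0,\dots,a_k)$ consist of multiples of $L+L'$ with
\[
a_0=0,\qquad a_j-a_{j-1}\geq\delta/\eps,\qquad a_k\leq1/(\delta\eps).
\]
Define $\G_{\bk,\ba}$ as the set of paths which are $\K_j$-regular between the times $a_{j-1}+L$ and $a_j$ for each $j$, and which satisfy $a_k<|\gamma|\leq a_k+L$. Then
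\begin{equation}\label{product}
Z_{\G_{\bk,\ba}}=y^T\Big(\prod_{j=1}^k\Pi_{a_{j-1},a_{j-1}+L}\,T^{\K_j}_{a_{j-1}+L,a_j}\Big)B_{a_k,a_k+L},
\end{equation}
and the factors are independent. Let $\G$ be the union of all these sets. We make three observations.

(a) \emph{The set $\G$ carries almost all of $m_\eps$.} Consider one of the product measures which make up $m_\eps$, and let $I$ be its chain. Apart from a set of arbitrarily small measure, if $R$ is large and $\delta$ is small, the sojourns outside $I$ have length at most $R$, and those in $I$ have length between $2\delta/\eps$ and $1/(2d\delta\eps)$.

Let $e_j$ be the end of the last sojourn belonging to the $j$-th letter of the signature of $I$. As $\eps\to0$, the residue of $e_j$ modulo $L+L'$ becomes uniform. If all these residues lie in $[0,L-d(R+1)]$ and $\eps$ is small, then the path belongs to $\G$, with $a_j$ obtained by rounding $e_j$ down. Thus $\limsup_{\eps\to0}m_\eps(\G^c)$ is as small as we wish if $R$ and $1/\delta$ are large, and $L$ is large in terms of $R$ and $L'$.

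(b) \emph{The sets $\G_{\bk,\ba}$ are far apart.} The pair $(\bk,\ba)$ assigns a class, or $\partial$, to the last $L'$ steps of each period of length $L+L'$, and this assignment determines the pair. A path in $\G_{\bk,\ba}$ stays in the assigned class, without jumping, at all but $d(R+1)$ of these steps. So the sets are disjoint, and Lemma \ref{decouple}(2) applies with $D_0=L'-2d(R+1)$.

(c) \emph{For each $\bk$, the quantity $\eps^\zeta\sum_\ba\E Z^s_{\G_{\bk,\ba}}$ converges.} Let $r^*$ be the value attached to $\bk$, and expand each $T^{\K_j}$ in \eqref{product} as $\sum_{r_j}T^{\K_j,r_j}$. The terms with $\sum r_j>r^*$ vanish. Put $n_j:=a_j-a_{j-1}-L$. Then $\eps^{r^*}Z_{\G_{\bk,\ba}}$ is a multilinear function of the $k+1$ factors of length $L$ and of the $k$ vectors $W_{n_j}$ belonging to the regular intervals. Its coefficients $\eps^{r^*}\prod n_j^{r_j}$ converge when $\eps n_j\to x_j>0$.

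Pull out the norms of these independent arguments. By Lemma \ref{phase}, the laws of their directions, weighted by the $s$-th powers of the norms, converge weakly, and so does the product of these laws. Since $\eps^\eps\to1$, we obtain
\[
\eps^{\alpha r^*}\,\E Z^s_{\G_{\bk,\ba}}\to F_\bk(x_1,\dots,x_k),
\]
where $F_\bk$ is continuous and does not depend on $L'$. This holds along every such sequence, hence uniformly on compact sets. Summation over $\ba$ gives a Riemann sum, and
\begin{equation}\label{riemann}
\eps^{k+\alpha r^*}\sum_\ba\E Z^s_{\G_{\bk,\ba}}\to(L+L')^{-k}\int_{\{x_j\geq\delta,\ \sum x_j\leq1/\delta\}}F_\bk(x)\,dx .
\end{equation}
As $k+\alpha r^*\leq\zeta$, this proves (c).

By (b) and (c), the upper and lower limits of $\eps^\zeta\E Z_\G^s$ differ by at most $Ce^{-cD_0}$. By (a) and Lemma \ref{decouple}(1), the upper limit of $\eps^\zeta\E Z_{\G^c}^s$ is arbitrarily small. We choose first $R$ and $\delta$, then $L'$, and then $L$. The triangle inequality for $(\E|\cdot|^s)^{1/\max\{1,s\}}$ shows that $\Phi(y)$ exists.

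For positivity, fix $R,\delta,L$, and let $\bk$ be the signature of a chain of maximal weight. Then $k+\alpha r^*=\zeta$. Since $L\geq d$, the factors of length $L$ in \eqref{product} provide, with positive probability, the links from $y$ to this chain and between its successive classes. By \eqref{A2} they also provide the link to $\partial$. With the last assertion of Lemma \ref{phase}, this gives $F_\bk>0$. Hence (b) and \eqref{riemann} yield $\Phi(y)\geq c(L+L')^{-k}-Ce^{-cL'}$, with constants independent of $L'$. This is positive for large $L'$.
\end{proof}

\begin{lem}\label{entries}
If $\xi_i\geq\xi_j>-\infty$, then $\E(\Pi_n)_{ij}^\alpha\leq Cn^{\xi_i-\xi_j}$ for all $n\geq1$.
\end{lem}

\begin{proof}
Let $n$ be large and $\eps=1/n$. Since $X_i\geq(\Pi_n)_{ij}X_j^{(n)}$, Proposition \ref{moments} gives $\E(\Pi_n)_{ij}^s\leq\E X_i^s/\E X_j^s\leq Cn^{\xi_i-\xi_j}$. Splitting at the level $e^{Kn}$, we get
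\[
\E(\Pi_n)_{ij}^\alpha\leq e^K\,\E(\Pi_n)^s_{ij}+e^{-Kn(\beta-\alpha)}(\E\|A\|^\beta)^n .
\]
The last term is bounded if $K$ is a large constant.
\end{proof}

\subsection{From moments to tails}

The moments determine the tail only after averaging over $\log t$. To remove the average, we compare different scales by stopping the matrix product at a threshold. This plays the part of the finite maximal antichains in \cite{KZ}.

Fix a finite value $\xi$ of the $\xi_i$, and put
\[
V:=\{j:\xi_j=\xi\},\qquad V':=\{j:\xi_j<\xi\},\qquad N(u):=e^{\alpha u}u^{-\xi}\quad(u\geq1).
\]
Arguing by induction over these values, we assume that
\begin{equation}\label{IH}
\PP(X_j>t)\leq Ct^{-\alpha}(1+\log^+t)^{\xi_j}\qquad(t>0)
\end{equation}
whenever $-\infty<\xi_j<\xi$. Lemma \ref{upper} below extends this to $j\in V$.

The number $\xi_j$ does not increase along edges, and it drops along every edge which leaves a critical component. So a walk which leaves $V$ enters $V'$ and stays there, and a walk inside $V$ never leaves a critical component. Write $\hat X:=X^V$, and put $y_n:=(\Pi_n^V)^Ty$ for $y\in\R_+^V$. We have
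\begin{equation}\label{onestep}
\langle y,\hat X\rangle=\langle y_1,\hat X^{(1)}\rangle+\big\langle y,A_1^{VV'}(X^{(1)})^{V'}+B_1^V\big\rangle .
\end{equation}

On $\R_+^V$, with $\Phi(0):=0$, the function $\Phi$ is monotone and homogeneous of degree $\alpha$, and $\Phi(y)\asymp|y|^\alpha$. It is continuous, because $\Phi^{1/\max\{1,\alpha\}}$ is also subadditive. By Proposition \ref{moments} and \eqref{light}, the last term of \eqref{onestep} has $s$-th moment $o(\eps^{-\xi-1})$. Dominated convergence therefore gives $\Phi(y)=\E\Phi(y_1)$.

For $y\neq0$, let $\PP_y$ be the probability measure with density $\Phi(y_n)/\Phi(y)$ on $\F_{0,n}$. Under $\PP_y$, the sequence $(y_n)$ is a Markov chain in $\R_+^V\setminus\{0\}$. By \eqref{A1},
\begin{equation}\label{drift}
\E_y(|y_n|/|y|)^{-\alpha/2}\leq Ce^{-cn},\qquad\PP_y(|y_1|>e^x|y|)\leq Ce^{-cx}\quad(x\geq0).
\end{equation}
For $|y|=1$ and $z\geq0$, define
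\[
\tau_z:=\min\{n:|y_n|>e^z\}.
\]
The first bound in \eqref{drift} shows that $\tau_z<\infty$, $\PP_y$-almost surely. With the strong Markov property, it also shows that the expected number of visits of $\log|y_n|$ to any unit interval is at most $C$. Summing the second bound over the unit intervals below $z$, we obtain
\begin{equation}\label{over}
\PP_y(|y_{\tau_z}|>e^{z+x})\leq Ce^{-cx}\qquad(x,z\geq0).
\end{equation}

Let $\delta>0$ be small and $n_u:=\lfloor\delta u\rfloor$. For $0\leq z\leq\delta^2u$, define $E_{u,z}\geq0$ by
\begin{equation}\label{stop}
\langle y,\hat X\rangle=1_{\{\tau_z\leq n_u\}}\langle y_{\tau_z},\hat X^{(\tau_z)}\rangle+E_{u,z}.
\end{equation}

\begin{lem}\label{error}
For all small $\delta$ and all $\eta>0$,
\[
\limsup_{u\to\infty}\ \sup_{0\leq z\leq\delta^2u}N(u)\,\PP(E_{u,z}>\eta e^u)\leq C\eta^{-\alpha}\delta^c .
\]
\end{lem}

\begin{proof}
Put $n=n_u$. A path which has left $V$ by time $\min\{\tau_z,n\}$ has left it by time $n$. Hence
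\[
E_{u,z}\leq|B_{0,n}|+\sum_{i\in V,\,j\in V'}(\Pi_n)_{ij}X_j^{(n)}+1_{\{|y_n|\leq e^z\}}|y_n||\hat X^{(n)}| .
\]
We estimate the tail of each term. The first term, and those with $\xi_j=-\infty$, have $\beta$-th moment at most $C^n$. For small $\delta$, Markov's inequality makes their contribution $o(1)$.

If $-\infty<\xi_j<\xi$, we condition on $\Pi_n$ and use \eqref{IH}. Since $x^\alpha|\log x|^{\xi_j}$ is bounded on $(0,1)$, we get for large $u$
\begin{equation}\label{lower}
\PP\big((\Pi_n)_{ij}X_j^{(n)}>\eta e^u\big)\leq C\eta^{-\alpha}e^{-\alpha u}u^{\xi_j}\big(1+\E(\Pi_n)^\alpha_{ij}\big).
\end{equation}
By Lemma \ref{entries}, this contributes at most $C\eta^{-\alpha}\delta^{\xi-\xi_j}+o(1)$.

For the last term we use Markov's inequality with $\eps=1/u$. Its $s$-th moment is at most
\[
Cu^{\xi+1}e^{\alpha z/2}\,\E\|\Pi_n\|^{\alpha/2}\leq Cu^{\xi+1}e^{\alpha\delta^2u/2-c\delta u},
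\]
which tends to zero for small $\delta$.
\end{proof}

\begin{lem}\label{upper}
The bound \eqref{IH} holds for $j\in V$.
\end{lem}

\begin{proof}
Put $U(u):=e^{\alpha u}\PP(|\hat X|>e^u)$. Proposition \ref{moments} with $\eps=1/u$ gives
\[
\int_{-\infty}^uU(u')\,du'\leq\frac es\,\E|\hat X|^s\leq Cu^{\xi+1}.
\]
Also $U(u')\leq e^\alpha U(u'')$ for $u''\leq u'\leq u''+1$. Fix $\delta$. For large $u$, \eqref{stop}, Lemma \ref{error} and \eqref{over} give
\begin{align*}
e^{\alpha u}\PP(\langle y,\hat X\rangle>2e^u)&\leq Cu^\xi+C\,\E_yU(u-\log|y_{\tau_z}|)\\
&\leq Cu^\xi+C\sum_{l\geq1}e^{-cl}U(u-z-l).
\end{align*}
Average over $z\in[0,\delta^2u]$. The right side becomes at most $Cu^\xi$.
\end{proof}

Fix a non-decreasing Lipschitz function $\psi:[0,\infty)\to[0,1]$ which vanishes on $[0,1/2]$. Constants may now depend on $\psi$. Define
\[
h_u(y):=N(u)\,\E\psi(e^{-u}\langle y,\hat X\rangle),\qquad y\in\R_+^V .
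\]
We shall use the identity
\begin{equation}\label{scale}
h_u(y)=(1-z/u)^\xi e^{\alpha z}h_{u-z}(e^{-z}y)
\end{equation}
and the inequality
\begin{equation}\label{perturb}
0\leq\psi(x)-\psi(x-x')\leq C\eta1_{\{x>1/2\}}+1_{\{x'>\eta\}}\qquad(0\leq x'\leq x).
\end{equation}

\begin{lem}\label{homog}
The family $(h_u)_{u\geq1}$ is relatively compact for locally uniform convergence. Every limit point $h$, as $u\to\infty$, satisfies $h\leq C\Phi$ and $h(y)=\E h(y_1)$, and is homogeneous of degree $\alpha$.
\end{lem}

\begin{proof}
Lemma \ref{upper} gives
\begin{equation}\label{hbound}
h_u(y)\leq C|y|^\alpha\big(1+u^{-1}\log^+(1/|y|)\big)^\xi .
\end{equation}
For $y,y'$ in a bounded set and any $K>1$, we have
\[
|\psi(\langle y,x\rangle)-\psi(\langle y',x\rangle)|\leq CK|y-y'|1_{\{|x|>c\}}+1_{\{|x|>K\}} .
\]
With Lemma \ref{upper}, this gives equicontinuity, and hence compactness.

Let $h$ be a limit point. Then $h\leq C\Phi$ by \eqref{hbound}. By \eqref{light} and \eqref{lower} with $n=1$, the last term of \eqref{onestep} exceeds $\eta e^u$ with probability $o(1/N(u))$. So \eqref{perturb} gives $h_u(y)-\E h_u(y_1)\to0$, and \eqref{hbound} allows us to pass to the limit. Thus $h(y)=\E h(y_1)$.

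For homogeneity we adapt the usual martingale proof of the Choquet--Deny theorem. Put $f:=h/\Phi$. By \eqref{scale}, every function $e^{-\alpha z}h(e^z\,\cdot)$ is again a limit point. Hence the dilates $f(e^z\,\cdot)$, $z\in\R$, are equicontinuous on compact subsets of $\R_+^V\setminus\{0\}$. Fix $y\neq0$. We record two properties of $\PP_y$-almost every trajectory.

First, for each rational $z$, the sequence $f(e^zy_n)$ is a bounded martingale. So it converges, and its increments over $p$ steps are square summable in expectation. Therefore, for all $p\geq1$,
\begin{equation}\label{incr}
\int\frac{\Phi((M^V)^Ty_n)}{\Phi(y_n)}\Big(f\big(e^z(M^V)^Ty_n\big)-f(e^zy_n)\Big)^2\,\PP(\Pi_p\in dM)\to0 .
\end{equation}

Second, every limit point of $y_n/|y_n|$ is supported on the members of a single class. To see this, let $j,j'\in V$ lie in an unmatched pair of components, where $j=j'$ is allowed. Two paths inside $V$ which end in these components are unmatched at all times, since neither can leave a critical component. Expanding into paths and using Lemma \ref{mixed} with $\eps=0$, we get
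\[
\E_y\big[\big((y_n)_j(y_n)_{j'}/|y_n|^2\big)^{\alpha/2}\big]\leq Cn^Ce^{-cn},
\]
which is summable.

Fix a trajectory with both properties. Along a subsequence, $y_n/|y_n|\to x$ and $f(|y_n|\,\cdot)\to f_*$, where $x$ is supported on one class $\K$. The dilates of $f_*$ are again equicontinuous. By \eqref{incr}, Fatou's lemma and continuity,
\begin{equation}\label{inv}
f_*\big(e^z(M^V)^Tx\big)=f_*(e^zx)\qquad(M\in\cS,\ z\in\R).
\end{equation}
Let $M\in\cS_+$, and let $\lambda$ be the common spectral radius of its blocks in $\K$. By Perron's theorem, $\lambda^{-k}((M^V)^T)^kx$ converges to a non-zero vector. Apply \eqref{inv} to $(M^{k+1},z)$ and to $(M^k,z+\log\lambda)$, and let $k\to\infty$. Equicontinuity gives $f_*(e^zx)=f_*(\lambda e^zx)$.

By \eqref{dense}, the function $z\mapsto f_*(e^zx)$ is constant. For rational $z$, its value is the limit of the martingale $f(e^zy_n)$. Taking expectations, we get $f(e^zy)=f(y)$ for rational $z$, and then for all $z$ by continuity.
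\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{moments}. For the second, let $y\in\R_+^V$ with $|y|=1$. We claim that, uniformly in $0\leq z\leq\delta^2u$,
\begin{equation}\label{transport}
\E\big[h_u(y_{\tau_z});\,\tau_z\leq n_u\big]=(1-z/u)^\xi h_{u-z}(y)+o(1)\qquad(u\to\infty).
\end{equation}
It suffices to check this along sequences for which $h_{u-z}$ converges to some $h$. By \eqref{scale}, the left side equals
\[
(1-z/u)^\xi\,\Phi(y)\,\E_y\big[(h_{u-z}/\Phi)(e^{-z}y_{\tau_z});\,\tau_z\leq n_u\big].
\]
The integrand is bounded by \eqref{hbound}. Its argument has norm at least one and is tight by \eqref{over}. Also $\PP_y(\tau_z>n_u)\to0$ by \eqref{drift}. So the expectation differs by $o(1)$ from $\E_y(h/\Phi)(e^{-z}y_{\tau_z})$. By Lemma \ref{homog} and optional stopping, this equals $h(y)/\Phi(y)$. This proves \eqref{transport}.

We combine \eqref{transport} with \eqref{stop}, \eqref{perturb} and Lemmas \ref{error} and \ref{upper}:
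\begin{equation}\label{slow}
\limsup_{u\to\infty}\ \sup_{0\leq z\leq\delta^2u}\big|h_u(y)-(1-z/u)^\xi h_{u-z}(y)\big|\leq C\eta+C\eta^{-\alpha}\delta^c .
\end{equation}

On the other hand, Fubini's theorem gives
\[
\int_\R e^{su}\,\E\psi(e^{-u}\langle y,\hat X\rangle)\,du=\E\langle y,\hat X\rangle^s\int_0^\infty\psi(x)x^{-s-1}dx .
\]
Put $K_\psi:=\Phi(y)\int_0^\infty\psi(x)x^{-\alpha-1}dx$. The part $u\leq1$ of the left side stays bounded as $\eps\to0$. So Proposition \ref{moments} yields
\[
\eps^{\xi+1}\int_1^\infty e^{-\eps u}u^\xi h_u(y)\,du\to K_\psi .
\]
The integrand is non-negative. By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}, this is equivalent to
\[
u^{-\xi-1}\int_1^ux^\xi h_x(y)\,dx\to\frac{K_\psi}{\Gamma(\xi+2)} .
\]
Hence the average of $(1-z/u)^\xi h_{u-z}(y)$ over $z\in[0,\delta^2u]$ tends to
\[
\frac{K_\psi}{\Gamma(\xi+2)}\cdot\frac{1-(1-\delta^2)^{\xi+1}}{\delta^2}.
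\]
Insert this in \eqref{slow}, and let $\delta\to0$ and then $\eta\to0$. We obtain $h_u(y)\to K_\psi/\Gamma(\xi+1)$.

Approximating the indicator function of $(1,\infty)$ from above and below by functions $\psi$, we get the asserted asymptotics. By homogeneity they hold for all non-zero $y\in\R_+^V$. Finally, a general $y$ with $\xi(y)=\xi$ is supported on $V\cup V'$. By \eqref{light} and \eqref{IH}, its part on $V'$ changes neither $\Phi(y)$ nor the asymptotics of the tail.
\end{proof}

We close with two examples. The first shows that the heaviest chain need not be the longest. The second concerns the additional hypothesis for $\alpha<1$. In both, $B=(1,1,1)^T$, and $a$ is a bounded positive random variable such that $\log a$ is non-arithmetic and $\E a^\alpha=1$.

\begin{example}
Let $\alpha\geq1$, let $b$ be an independent copy of $a$, and set
\[
A=\begin{pmatrix}a&1&0\\0&b&1\\0&0&a\end{pmatrix}.
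\]
All three vertices are critical, and $\{1\}\sim\{3\}\not\sim\{2\}$. The chain $\{1\}\prec\{2\}\prec\{3\}$ has weight $2$, while $\{1\}\prec\{3\}$ has weight $\alpha$. Theorem \ref{main} gives
\[
\PP(X_1>t)\sim C_1\,t^{-\alpha}(\log t)^{\max\{2,\alpha\}} .
\]
\end{example}

\begin{example}\label{ex2}
Let $0<\alpha<\kappa<1$. Let $b$ be independent of $a$, equal to $2$ with probability $2^{-\kappa}$ and to $0$ otherwise. Set
\[
A=a\begin{pmatrix}1&1&0\\0&b&1\\0&0&1\end{pmatrix}.
\]
The vertex $2$ is not critical, since $\E(ab)^\alpha=2^{\alpha-\kappa}<1$. Thus $\xi_1=\alpha$ and $\xi_3=0$. By independence,
\[
\E(\Pi_n)_{13}^\alpha=\E\Big(\sum_{1\leq l<l'\leq n}b_{l+1}\cdots b_{l'-1}\Big)^\alpha .
\]
For any $\kappa'>\kappa$, the sequence $b_2,\dots,b_{n-1}$ contains $\lfloor(\log_2n)/\kappa'\rfloor$ consecutive twos with probability tending to one. Hence $\E(\Pi_n)^\alpha_{13}\geq cn^{\alpha/\kappa'}$ for large $n$.

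Suppose that $\PP(X_1>t)=O(t^{-\alpha}(\log t)^{\xi'})$ for some $\xi'\geq0$. Then $\E X_1^s=O(\eps^{-\xi'-1})$. The case $d=1$ of the theorem gives $\E X_3^s\asymp\eps^{-1}$. The proof of Lemma \ref{entries} now yields $\E(\Pi_n)_{13}^\alpha=O(n^{\xi'})$. Therefore $\xi'\geq\alpha/\kappa>\xi_1$, and the formula of Theorem \ref{main} fails.
\end{example}

\end{document}
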